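\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cl}[thm]{Claim}
\newenvironment{pfct}[1]{\noindent{\bf Proof of #1.\,}}{\hfill$\Box$\medskip}

\newcommand{\Las}{\operatorname{La}^*}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\booln}{\mathcal{B}_n}
\newcommand{\nntwo}{\binom{n}{\lfloor n/2\rfloor}}

\begin{document}
\title{On induced subposets of height two in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a poset of height two with $m$ elements. Lu and Milans proved that a family of subsets of an $n$-element set with no induced copy of $P$ has at most $(4m+O(\sqrt m))\nntwo$ members. Their examples leave a factor of about $8$ between the upper and lower bounds.

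In this paper, we determine the best constant for every $m$: such a family has at most $(\lfloor m/2\rfloor+o(1))\nntwo$ members, and this is attained for some $P$. We also find the asymptotic size of the largest family with no induced copy of $P$ for a class of posets of arbitrary height. Every poset of height two can be placed in this class by adding two elements.

\medskip
\noindent\textit{Keywords:} forbidden subposets, induced subposets, extremal set theory, Lubell function

\noindent AMS 2020 Subject Classification: Primary 06A07; Secondary 05D05
\end{abstract}

\section{Introduction and Background}

Sperner's theorem~\cite{Sp} of 1928 says that an antichain of subsets of $[n]=\{1,\ldots,n\}$ has at most $\nntwo$ members. Erd\H{o}s~\cite{Er} replaced the antichain by a family with no chain of a given size, and Katona and Tarj\'an~\cite{KaTa} began to exclude other configurations described by inclusion. We study the induced version of their problem.

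Write $\booln$ for the Boolean lattice $(2^{[n]},\subseteq)$, and call the sets of one given size a \textit{layer}. An \textit{induced copy} of a finite poset $P$ in a family $\F\subseteq 2^{[n]}$ consists of distinct sets $F_p\in\F$, one for each $p\in P$, such that $F_p\subseteq F_q$ if and only if $p\leq q$. Let $\Las(n,P)$ be the largest size of a family in $\booln$ with no induced copy of $P$, and let
$$ \pi^*(P)=\limsup_{n\rightarrow\infty}\;\Las(n,P)\Big/\nntwo . $$
The \textit{height} of $P$ is the number of elements in a longest chain.

Carroll and Katona~\cite{CaKa} showed that $\pi^*(P)=1$ when $P$ consists of one element below two incomparable ones. Boehnlein and Jiang~\cite{BoJi} showed that $\pi^*(P)=h-1$ when $P$ has height $h$ and its Hasse diagram is a tree, strengthening a theorem of Bukh~\cite{Bu}. Patk\'os~\cite{Pa} treated a number of complete multi-level posets. Methuku and P\'alv\"olgyi~\cite{MePa} proved that $\pi^*(P)$ is always finite. M\'eroueh~\cite{Me} gave a bound that is exponential in $|P|$, and Tomon~\cite{To} gave one that is polynomial in $|P|$ for each fixed height.

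For height two, a linear bound is due to Lu and Milans. The \textit{standard example} $S_r$ has elements $a_1,\ldots,a_r,b_1,\ldots,b_r$, and its strict relations are $a_i<b_j$ for $i\neq j$.

\begin{thm}[Lu and Milans~\cite{LuMi}]\label{thm:LM}
If $P$ has $m$ elements and height two, then $\pi^*(P)\leq 4m+O(\sqrt m)$. Moreover, $\pi^*(S_r)=r+O(\sqrt r)$.
\end{thm}

So the largest value of $\pi^*(P)$ over $m$-element posets of height two lies between $(1/2-o(1))m$ and $(4+o(1))m$. Our main theorem determines it exactly.

\begin{thm}\label{thm:main}
Let $m\geq 2$. Every poset $P$ of height two with $m$ elements satisfies
$$ \Las(n,P)\leq\left(\left\lfloor\frac m2\right\rfloor+o(1)\right)\nntwo , $$
and there is such a poset for which equality holds.
\end{thm}

The proof also gives information about individual posets. Let $e^*(P)$ be the largest $k$ such that no $k$ consecutive layers of any Boolean lattice contain an induced copy of $P$. The middle layers show that $\Las(n,P)\geq(e^*(P)-o(1))\nntwo$. The following is the induced form of a conjecture of Bukh~\cite{Bu} and of Griggs and Lu~\cite{GrLu}; see~\cite{Pa}.

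\begin{conj}\label{conj:mid}
For every finite poset $P$, we have $\Las(n,P)=(e^*(P)+o(1))\nntwo$.
\end{conj}

The conjecture is false in general. Ellis, Ivan and Leader~\cite{ElIvLe} disproved it for $P=\mathcal{B}_d$ with $d\geq 4$, and Tompkins~\cite{Tom} recently disproved it for the diamond $\mathcal{B}_2$. (Their families avoid non-induced copies as well.) It remains to find out for which posets it is true.

The \textit{interior} of a poset is the set of elements that are neither minimal nor maximal. Call a poset \textit{anchored} if it is not an antichain, some minimal element is below every non-minimal element, and some maximal element is above every non-maximal element. A poset of height two has empty interior, and it can be made anchored, without changing its height, by adding one minimal and one maximal element.

\begin{thm}\label{thm:anchored}
Conjecture~\ref{conj:mid} holds for every anchored poset whose interior is a (possibly empty) chain.
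\end{thm}

For an anchored poset, the interior is a chain exactly when there is no induced diamond. The diamond is itself anchored, so by Tompkins' result this hypothesis cannot be dropped. The value of $e^*(P)$ in Theorem~\ref{thm:anchored} is the parameter $d(P)$ of Definition~\ref{def:code}.

Our proof uses Lubell's random chain~\cite{Lu}, together with exchanges that turn one member of a family into another member of the same size. Exchanges of single elements are the pivots of Lu and Milans~\cite{LuMi}, and exchanges of several elements were used by M\'eroueh~\cite{Me}. We show that all the exchanges needed at both ends of a chain are available at a cost of only $o(1)$ in the constant. This is what makes the bounds exact.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:anchored}}

Both theorems are consequences of three lemmas. Lemma~\ref{lem:frame} finds a certain configuration in every large family, Lemma~\ref{lem:embed} turns that configuration into a copy of $P$, and Lemma~\ref{lem:code} evaluates the resulting bound. They are proved in Sections~\ref{sec:frame}, \ref{sec:embed} and~\ref{sec:code}, respectively.

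We measure families by their Lubell function, as in Griggs, Li and Lu~\cite{GrLiLu}.

\begin{defn}
The \textbf{Lubell function} of a family $\F$ in $\booln$ is $\Lambda(n,\F)=\sum_{F\in\F}\binom{n}{|F|}^{-1}$. The family is \textbf{central} if $\bigl||F|-n/2\bigr|\leq\sqrt{n\ln n}$ for all $F\in\F$.
\end{defn}

A uniformly random full chain passes through $F$ with probability $\binom{n}{|F|}^{-1}$. Thus $\Lambda(n,\F)$ is the expected number of members of $\F$ on the chain. Also, $|\F|\leq\Lambda(n,\F)\nntwo$.

For a fixed family $\F$, a set $Z\subseteq[n]$ and an integer $j\geq 1$, we record the ways of reaching $\F$ from $Z$ by deleting or by adding $j$ elements:
\begin{align*}
\D_j(Z)&=\{Y\subseteq Z : |Y|=j,\ Z\setminus Y\in\F\},\\
\U_j(Z)&=\{Y\subseteq [n]\setminus Z : |Y|=j,\ Z\cup Y\in\F\}.
\end{align*}
A collection of sets is \textit{$K$-rich} if it has $K$ pairwise disjoint members.

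\begin{defn}
A \textbf{$d$-frame} in $\F$ is a chain $H_0\subsetneq H_1\subsetneq\cdots\subsetneq H_d$ of members of $\F$, together with elements $x_i\in H_i\setminus H_{i-1}$ for $i\in[d]$. For $J\subseteq[d]$, put $x(J)=\{x_i:i\in J\}$. The frame is \textbf{$K$-flexible} if, for every nonempty $J\subseteq[d]$, both
$$ \D_{|J|}\bigl(H_0\cup x(J)\bigr)\qquad\mbox{and}\qquad\U_{|J|}\bigl(H_d\setminus x(J)\bigr) $$
are $K$-rich.
\end{defn}

A family with no $d$-frame at all has Lubell function at most $d$. The first lemma says that excluding only the flexible frames has nearly the same effect.

\begin{lem}\label{lem:frame}
Fix positive integers $d$ and $K$. If $\F$ is a central family in $\booln$ with no $K$-flexible $d$-frame, then
$$ \Lambda(n,\F)\leq d+O\left(\frac{(\ln n)^{d+1/2}}{\sqrt n}\right), $$
where the implied constant depends only on $d$ and $K$.
\end{lem}

Next we define the parameter that tells us how long a frame is needed. Throughout, a poset is partitioned as $P=L\cup M\cup U$. Here $L$ is the set of minimal elements, $M$ is the interior, and $U$ is the set of maximal elements that are not minimal.

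\begin{defn}\label{def:code}
For $d\geq 1$, a \textbf{$d$-code} of $P$ is a choice of sets $X_p\subseteq[d]$, for $p\in P$, with the following properties.
\begin{enumerate}[~~(C1)]
\item If $p\in L\cup M$ and $q\in M\cup U$ are distinct, then $p<q$ if and only if $X_p\subseteq X_q$.
\item We have $X_p\neq\emptyset$ for all $p\in M$ and for all but at most one $p\in L$.
\item We have $X_q\neq[d]$ for all $q\in M$ and for all but at most one $q\in U$.
\end{enumerate}
Let $d(P)$ be the least $d\geq 1$ for which $P$ has a $d$-code.
\end{defn}

The sets of a code need not be distinct, and of course $[d]$ may be replaced by any set of size $d$. Every induced copy of $P$ in $\mathcal{B}_d$ is a $d$-code, so $d(P)$ is finite.

\begin{lem}\label{lem:embed}
Let $P$ be an $m$-element poset whose interior is a chain, and suppose that $P$ has a $d$-code. Then every family with an $(md+1)$-flexible $d$-frame contains an induced copy of $P$.
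\end{lem}

\begin{lem}\label{lem:code}
The parameter $d(P)$ has the following properties.
\begin{enumerate}[~~(a)]
\item If $P$ is anchored, then $e^*(P)\geq d(P)$.
\item If $P$ has height two and $m$ elements, then $d(P)\leq\lfloor m/2\rfloor$.
\item For each $m\geq 2$, some anchored poset $P$ of height two with $m$ elements has $d(P)=\lfloor m/2\rfloor$.
\end{enumerate}
\end{lem}

We now deduce the theorems. Let $P$ be an $m$-element poset whose interior is a chain, let $d=d(P)$, and let $\F$ have no induced copy of $P$. By Hoeffding's inequality, at most $2e^{-2t^2/n}2^n$ subsets of $[n]$ have size differing from $n/2$ by more than $t$. So $\F$ becomes central after we discard at most $2^{n+1}/n^2=o\bigl(\nntwo\bigr)$ sets. By Lemma~\ref{lem:embed}, what remains has no $(md+1)$-flexible $d$-frame. Lemma~\ref{lem:frame} then gives
\begin{equation}\label{eq:upper}
\Las(n,P)\leq\bigl(d(P)+o(1)\bigr)\nntwo .
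\end{equation}

If $P$ is also anchored, then Lemma~\ref{lem:code}(a) and the middle layers give
$$ \bigl(d(P)-o(1)\bigr)\nntwo\leq\bigl(e^*(P)-o(1)\bigr)\nntwo\leq\Las(n,P). $$
Hence $e^*(P)=d(P)$ and equality holds in (\ref{eq:upper}). This proves Theorem~\ref{thm:anchored}. A poset of height two has empty interior, so the bound in Theorem~\ref{thm:main} follows from (\ref{eq:upper}) and Lemma~\ref{lem:code}(b). Equality holds for the poset of Lemma~\ref{lem:code}(c).\hfill$\Box$

\section{Proof of Lemma~\ref{lem:frame}}\label{sec:frame}

Assume that $n$ is large. Then every member of $\F$ has size between $n/3$ and $2n/3$, and $d\leq n/3$. For $A\in\F$ and $j\in[d]$, call a $j$-subset $Y$ of $[n]\setminus A$ \textit{poor for $A$} if $\D_j(A\cup Y)$ is not $K$-rich. Let $\theta_j(A)$ be the proportion of the $j$-subsets of $[n]\setminus A$ that are poor for $A$. We first show that poor sets are rare on average.

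\begin{cl}\label{cl:poor}
For $j\in[d]$ and $n/3\leq k\leq 2n/3$,
$$ \sum_{A\in\F,\,|A|=k}\theta_j(A)\binom nk^{-1}\leq\frac{3Kd^2}{n}. $$
\end{cl}

\begin{pfct}{Claim~\ref{cl:poor}}
Choose $(A,Y)$ uniformly among the pairs of disjoint subsets of $[n]$ with $|A|=k$ and $|Y|=j$, and let $Z=A\cup Y$. The sum is the probability that $A\in\F$ and $\D_j(Z)$ is not $K$-rich.

Condition on a value of $Z$ for which $\D_j(Z)$ is not $K$-rich. Then $Y$ is a uniform $j$-subset of $Z$, and $A\in\F$ means that $Y\in\D_j(Z)$. Let $W$ be the union of a maximal collection of pairwise disjoint members of $\D_j(Z)$. We have $|W|<Kj$, and $W$ meets every member of $\D_j(Z)$. So the conditional probability that $A\in\F$ is at most
$$ \Pr(Y\cap W\neq\emptyset\mid Z)\leq\frac{|W|\,j}{k+j}\leq\frac{3Kd^2}{n}. $$
Averaging over $Z$ proves the claim.
\end{pfct}

Now choose a uniformly random ordering of $[n]$, and consider the full chain formed by its initial segments. Let $G_1\subsetneq\cdots\subsetneq G_N$ be the members of $\F$ on this chain, so that $\E N=\Lambda(n,\F)$. Given the ordering, \textit{mark} one element of each difference $G_{i+1}\setminus G_i$, uniformly and independently. For each $i$ with $1\leq i\leq N-d$, the sets $G_i,\ldots,G_{i+d}$ and the $d$ marked elements between them form a $d$-frame. We call these the \textit{sampled frames}.

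Say that a frame \textit{fails below} if $\D_{|J|}(H_0\cup x(J))$ is not $K$-rich for some nonempty $J$. Say that it \textit{fails above} if $\U_{|J|}(H_d\setminus x(J))$ is not $K$-rich for some nonempty $J$. Let $R^-$ and $R^+$ be the numbers of sampled frames that fail below and above, respectively. No frame is $K$-flexible, so $N-d\leq R^-+R^+$ always holds. Therefore
\begin{equation}\label{eq:R}
\Lambda(n,\F)\leq d+\E R^-+\E R^+ .
\end{equation}

The marked elements need not be uniformly distributed, because the places where the chain meets $\F$ depend on the elements being added. The next claim shows that this costs only a logarithmic factor for each marked element. Put $h=\sum_{i=1}^n 1/i\leq 1+\ln n$.

\begin{cl}\label{cl:uniform}
Let $A\in\F$, let $J\subseteq[d]$ be nonempty and let $j=|J|$. Condition on the chain passing through $A$. Then the probability that there is a sampled frame with $H_0=A$ and with $x(J)$ poor for $A$ is at most $(3h)^j\theta_j(A)$.
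\end{cl}

\begin{pfct}{Claim~\ref{cl:uniform}}
Let $H_0=A$. For $\ell\geq 1$, let $H_\ell$ be the $\ell$-th member of $\F$ on the chain strictly above $A$, if there is one. In that case, let $x_\ell$ be the marked element of $H_\ell\setminus H_{\ell-1}$.

Suppose that $H_{\ell-1}$ exists. Reveal the ordering until the chain reaches $H_{\ell-1}$, and reveal $x_1,\ldots,x_{\ell-1}$. Given this information, the remaining $n-|H_{\ell-1}|\geq n/3$ elements are in uniformly random order. So a fixed element $y$ is the $i$-th of them with probability at most $3/n$. If $y$ is the $i$-th of them and $y\in H_\ell$, then $|H_\ell\setminus H_{\ell-1}|\geq i$, and so $y$ is marked with probability at most $1/i$. Summing over $i$, the conditional probability that $H_\ell$ exists and $x_\ell=y$ is at most $3h/n$.

Apply this bound for each $\ell\in J$, in increasing order. The elements $x_\ell$, $\ell\in J$, exist and take any prescribed values with probability at most $(3h/n)^j$. Hence $x(J)$ equals any prescribed set with probability at most $j!\,(3h/n)^j$. The number of $j$-sets that are poor for $A$ is $\theta_j(A)\binom{n-|A|}{j}\leq\theta_j(A)\,n^j/j!$, and the claim follows.
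\end{pfct}

We return to the proof of Lemma~\ref{lem:frame}. Each $A\in\F$ is the bottom set of at most one sampled frame, and a central family meets at most $2\sqrt{n\ln n}+1$ layers. Claim~\ref{cl:uniform}, followed by Claim~\ref{cl:poor}, gives
\begin{align*}
\E R^-&\leq(3h)^d\sum_{\emptyset\neq J\subseteq[d]}\;\sum_{A\in\F}\theta_{|J|}(A)\binom{n}{|A|}^{-1}\\
&\leq(6h)^d\left(2\sqrt{n\ln n}+1\right)\frac{3Kd^2}{n}
=O\left(\frac{(\ln n)^{d+1/2}}{\sqrt n}\right).
\end{align*}

To bound $\E R^+$, replace every member of $\F$ by its complement and reverse the ordering. The new family is central, the new ordering is uniform, and the marked elements are again uniform and independent in the consecutive differences. The collection $\U_j(Z)$ for $\F$ is the collection $\D_j([n]\setminus Z)$ for the new family. So the frames that fail above become the frames that fail below, and $\E R^+$ satisfies the same bound. Lemma~\ref{lem:frame} now follows from (\ref{eq:R}).\hfill$\Box$

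\section{Proof of Lemma~\ref{lem:embed}}\label{sec:embed}

Let $(X_p)_{p\in P}$ be a $d$-code. Since $M$ is a chain, (C1) shows that the sets $X_p$ with $p\in M$ are nested. After permuting $[d]$, we may assume that each of them is an initial segment of $[d]$.

Take an $(md+1)$-flexible $d$-frame in $\F$, with sets $H_0,\ldots,H_d$ and elements $x_1,\ldots,x_d$, and let $X=x([d])$. The elements $x_i$ are distinct, and $H_i\cap X=\{x_1,\ldots,x_i\}$ for $0\leq i\leq d$.

For each $p\in L\cup U$ in turn, we choose a set $Y_p$ that is disjoint from $X$ and from all the sets chosen earlier. At every step there are at most $md$ elements to avoid, so any $(md+1)$-rich collection has a member that avoids them. The sets $Y_p$ and $F_p$ are defined as follows.
\begin{enumerate}[~~~~(i)]
\item Let $p\in L$. If $X_p=\emptyset$, put $Y_p=\emptyset$. Otherwise, choose $Y_p$ from $\D_{|X_p|}(H_0\cup x(X_p))$. Since $Y_p$ avoids $X$, we have $Y_p\subseteq H_0$. Put
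$$ F_p=(H_0\setminus Y_p)\cup x(X_p). $$
\item Let $p\in M$. Put $F_p=H_{|X_p|}$.
\item Let $p\in U$ and $J=[d]\setminus X_p$. If $J=\emptyset$, put $Y_p=\emptyset$. Otherwise, choose $Y_p$ from $\U_{|J|}(H_d\setminus x(J))$. Since $Y_p$ avoids $X$, it is disjoint from $H_d$. Put
$$ F_p=(H_d\setminus x(J))\cup Y_p. $$
\end{enumerate}
In all three cases, $F_p\in\F$ and
\begin{equation}\label{eq:trace}
F_p\cap X=x(X_p).
\end{equation}
It remains to check the inclusions among these sets.

\begin{cl}\label{cl:up}
If $p\in L\cup M$ and $q\in M\cup U$ are distinct, then $F_p\subseteq F_q$ if and only if $p<q$.
\end{cl}

\begin{pfct}{Claim~\ref{cl:up}}
If $F_p\subseteq F_q$, then $X_p\subseteq X_q$ by (\ref{eq:trace}), and so $p<q$ by (C1).

Conversely, let $p<q$, so that $X_p\subseteq X_q$. If $p\in L$, then
$$ F_p\subseteq H_0\cup x(X_p)\subseteq H_0\cup x(X_q)\subseteq F_q. $$
If $p,q\in M$, then $F_p=H_{|X_p|}\subseteq H_{|X_q|}=F_q$. If $p\in M$ and $q\in U$, then $F_p$ is a subset of $H_d$ that avoids $x([d]\setminus X_q)$, and again $F_p\subseteq F_q$.
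\end{pfct}

\begin{cl}\label{cl:down}
If $p$ and $q$ are distinct, and $p\in U$ or $q\in L$, then $F_p\not\subseteq F_q$.
\end{cl}

\begin{pfct}{Claim~\ref{cl:down}}
The sets assigned to $L$ have size $|H_0|$, and those assigned to $U$ have size $|H_d|>|H_0|$. By (C2) and (C3), the sets assigned to $M$ have sizes strictly in between. So $|F_p|>|F_q|$ unless $p$ and $q$ are both in $L$ or both in $U$.

In those two cases $|F_p|=|F_q|$, and we only need $F_p\neq F_q$. The sets $Y_p$ and $Y_q$ are disjoint, and by (C2) or (C3) they are not both empty. So they are different. But $Y_p=H_0\setminus F_p$ for $p\in L$, and $Y_p=F_p\setminus H_d$ for $p\in U$. Hence $F_p\neq F_q$.
\end{pfct}

The two claims cover all ordered pairs of distinct elements, and $p\not<q$ for each pair in Claim~\ref{cl:down}. Thus $F_p\subseteq F_q$ if and only if $p\leq q$. In particular, the sets $F_p$ are distinct, and they form an induced copy of $P$. This proves Lemma~\ref{lem:embed}.\hfill$\Box$

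\section{Proof of Lemma~\ref{lem:code}}\label{sec:code}

\noindent\textbf{Part (a).} Since $P$ is anchored, there are $a\in L$ below all of $M\cup U$ and $b\in U$ above all of $L\cup M$. Let $(F_p)_{p\in P}$ be any induced copy of $P$ in a Boolean lattice. Put $X=F_b\setminus F_a$, which is nonempty because $a<b$, and put $X_p=F_p\cap X$. We check that these sets form a code on $X$.

Let $p\in L\cup M$ and $q\in M\cup U$. Then $F_p\subseteq F_b$ and $F_a\subseteq F_q$, so $F_p\setminus F_q\subseteq X$. Hence $F_p\subseteq F_q$ if and only if $X_p\subseteq X_q$, which gives (C1). If $X_p=\emptyset$, then $F_p\subseteq F_a$, and so $p=a$. If $X_q=X$, then $F_b\subseteq F_q$, and so $q=b$. These give (C2) and (C3).

It follows that $|F_b|-|F_a|=|X|\geq d(P)$. So the copy does not fit in $d(P)$ consecutive layers, and $e^*(P)\geq d(P)$.

\medskip
\noindent\textbf{Part (b).} Here $M=\emptyset$, and both $L$ and $U$ are nonempty. Call an element of $L$ \textit{universal} if it is below all of $U$. Call an element of $U$ \textit{universal} if it is above all of $L$. Let $L'\subseteq L$ and $U'\subseteq U$ be the sets of elements that are not universal.

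We begin with a ground set $X$ of size $\min\{|L'|,|U'|\}$. If $|L'|\leq|U'|$, let $X=L'$ and, for $a\in L$ and $b\in U$, let
$$ X_a=\{a\}\cap L'\qquad\mbox{and}\qquad X_b=\{a'\in L':a'<b\}. $$
Otherwise, let $X=U'$ and let
$$ X_a=\{b'\in U':a\not<b'\}\qquad\mbox{and}\qquad X_b=U'\setminus\{b\}. $$
In both cases, $a<b$ if and only if $X_a\subseteq X_b$. In particular, $X_a=\emptyset$ only if $a$ is universal, and $X_b=X$ only if $b$ is universal.

If $L$ has at least two universal elements, add a new point to $X$ and to every set $X_p$. If $U$ has at least two universal elements, add a new point to $X$ alone. These steps preserve (C1), and afterwards (C2) and (C3) hold. The size of $X$ is now at most
$$ \frac{|L'|+|U'|}{2}+\frac{|L\setminus L'|}{2}+\frac{|U\setminus U'|}{2}=\frac m2 . $$
This proves (b) unless $X$ is still empty. In that case, every element is universal and $|L|=|U|=1$. Then $P$ is a two-element chain, and $d(P)=1=m/2$.

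\medskip
\noindent\textbf{Part (c).} For $m\in\{2,3\}$, take one element below $m-1$ pairwise incomparable elements. This poset is anchored, and $d(P)=1$ by (b).

For larger $m$, we use the following posets. Let $T$ be an $s\times t$ matrix of zeros and ones, where $s,t\geq 0$. Its \textit{Boolean rank} $\rk(T)$ is the least number of all-one submatrices that together cover the ones of $T$. Let $P_T$ have minimal elements $a_1,\ldots,a_{s+2}$ and maximal elements $b_1,\ldots,b_{t+2}$, where $a_i<b_j$ unless $i\leq s$, $j\leq t$ and $T_{ij}=1$. This is an anchored poset of height two.

\begin{cl}\label{cl:rank}
For every such matrix $T$, we have $d(P_T)=\rk(T)+2$.
\end{cl}

\begin{pfct}{Claim~\ref{cl:rank}}
Take a cover of the ones of $T$ by $\rk(T)$ all-one submatrices. Let the ground set consist of these submatrices and two further points $\alpha$ and $\beta$. Let $X_{a_i}$ consist of $\alpha$ and the submatrices that use row $i$. Let $X_{b_j}$ consist of $\alpha$ and the submatrices that do not use column $j$. Then $X_{a_i}\not\subseteq X_{b_j}$ exactly when some submatrix of the cover contains position $(i,j)$. All the sets contain $\alpha$ and omit $\beta$, so this is a code.

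Conversely, take any $d$-code of $P_T$. For each $z\in[d]$, let
$$ R_z=\{i:z\in X_{a_i}\}\times\{j:z\notin X_{b_j}\}. $$
By (C1), the union of the sets $R_z$ is exactly the set of positions of the ones of $T$. By (C2), one of $X_{a_{s+1}}$ and $X_{a_{s+2}}$ contains a point $\alpha$. This point lies in every $X_{b_j}$, so $R_\alpha=\emptyset$. By (C3), one of $X_{b_{t+1}}$ and $X_{b_{t+2}}$ omits a point $\beta$, and necessarily $\beta\neq\alpha$. This point lies in no $X_{a_i}$, so $R_\beta=\emptyset$. Hence $\rk(T)\leq d-2$.
\end{pfct}

Let $m\geq 4$ and $r=\lfloor m/2\rfloor$. Let $T$ be the identity matrix of order $r-2$, with one zero column appended if $m$ is odd. Then $P_T$ has $m$ elements. No all-one submatrix contains two ones of $T$, so $\rk(T)=r-2$, and Claim~\ref{cl:rank} gives $d(P_T)=r$. This proves Lemma~\ref{lem:code}.\hfill$\Box$

\section{Concluding remarks}

Inequality (\ref{eq:upper}) also replaces the error term in the second part of Theorem~\ref{thm:LM} by a constant: for $r\geq 3$,
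$$ r-2\leq\pi^*(S_r)\leq r . $$
For the upper bound, the singletons of $[r]$ and their complements form an $r$-code of $S_r$. For the lower bound, take an induced copy $A_1,\ldots,A_r,B_1,\ldots,B_r$ and choose $y_i\in A_i\setminus B_i$. Then $y_3,\ldots,y_r$ are distinct elements of $B_2\setminus A_1$, so the copy does not fit in $r-2$ consecutive layers. The standard example is not anchored, and we have not determined $\pi^*(S_r)$ exactly.

More generally, if the interior of $P$ is a chain and $P$ has an induced copy in $\mathcal{B}_d$, where $d\geq 1$, then $\pi^*(P)\leq d$. By~\cite{Tom}, this fails for the diamond.

Claim~\ref{cl:rank} and the equality in (\ref{eq:upper}) for anchored posets give $\pi^*(P_T)=\rk(T)+2$. Computing the Boolean rank is NP-hard~\cite{Or}. So computing $\pi^*(P)$ is NP-hard, even for posets of height two that satisfy Conjecture~\ref{conj:mid}.

Finally, our proof uses exchanges only for the minimal and maximal elements of $P$, and takes the interior from the random chain itself. It therefore does not give the largest value of $\pi^*(P)$ over $m$-element posets of height three or more.

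\begin{thebibliography}{99}

\bibitem{BoJi} E.~Boehnlein and T.~Jiang, Set families with a forbidden induced subposet, \textit{Combin. Probab. Comput.} 21 (2012), 496--511.

\bibitem{Bu} B.~Bukh, Set families with a forbidden subposet, \textit{Electron. J. Combin.} 16 (2009), R142.

\bibitem{CaKa} T.~Carroll and G.~O.~H.~Katona, Bounds on maximal families of sets not containing three sets with $A\cap B\subset C$, $A\not\subset B$, \textit{Order} 25 (2008), 229--236.

\bibitem{ElIvLe} D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities for daisies and hypercubes, \textit{Bull. Lond. Math. Soc.} 56 (2024), 3838--3853.

\bibitem{Er} P.~Erd\H{o}s, On a lemma of Littlewood and Offord, \textit{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{GrLiLu} J.~R.~Griggs, W.-T.~Li and L.~Lu, Diamond-free families, \textit{J. Combin. Theory Ser. A} 119 (2012), 310--322.

\bibitem{GrLu} J.~R.~Griggs and L.~Lu, On families of subsets with a forbidden subposet, \textit{Combin. Probab. Comput.} 18 (2009), 731--748.

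\bibitem{KaTa} G.~O.~H.~Katona and T.~G.~Tarj\'an, Extremal problems with excluded subgraphs in the $n$-cube, in: \textit{Graph Theory (\L ag\'ow, 1981)}, Lecture Notes in Math. 1018, Springer, 1983, 84--93.

\bibitem{LuMi} L.~Lu and K.~G.~Milans, Set families with forbidden subposets, \textit{J. Combin. Theory Ser. A} 136 (2015), 126--142.

\bibitem{Lu} D.~Lubell, A short proof of Sperner's lemma, \textit{J. Combin. Theory} 1 (1966), 299.

\bibitem{Me} A.~M\'eroueh, A LYM inequality for induced posets, \textit{J. Combin. Theory Ser. A} 155 (2018), 398--417.

\bibitem{MePa} A.~Methuku and D.~P\'alv\"olgyi, Forbidden hypermatrices imply general bounds on induced forbidden subposet problems, \textit{Combin. Probab. Comput.} 26 (2017), 593--602.

\bibitem{Or} J.~Orlin, Contentment in graph theory: covering graphs with cliques, \textit{Indag. Math. (Proc.)} 80 (1977), 406--424.

\bibitem{Pa} B.~Patk\'os, Induced and non-induced forbidden subposet problems, \textit{Electron. J. Combin.} 22 (2015), P1.30.

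\bibitem{Sp} E.~Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \textit{Math. Z.} 27 (1928), 544--548.

\bibitem{To} I.~Tomon, Forbidden induced subposets of given height, \textit{J. Combin. Theory Ser. A} 161 (2019), 537--562.

\bibitem{Tom} C.~Tompkins, An improved lower bound for diamond-free families, arXiv:2607.09497, 2026.

\end{thebibliography}
\end{document}
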